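\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Continuous Variable Quantum Key Distribution against Bounded Quantum Storage: Finite-Size Security and Rates above the Repeaterless Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the homodyne Continuous Variable Quantum Key Distribution (CVQKD) link that renewed encryption keys in the SEQURE field test. Part of that test could only be assessed asymptotically and against individual attacks. We prove composable finite-size security against arbitrary coherent attacks, provided that the eavesdropper keeps a bounded number of qubits during a waiting time. The asymptotic rate is matched by an explicit attack. With the original optics it reaches twice the individual-attack rate at high loss. With squeezed states it exceeds the repeaterless bound, by a factor approaching $3/2$ at high loss. We also give upper bounds for other protocols, which exclude a previously announced rate of one bit per mode at any distance.
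\end{abstract}

\section{Introduction}

Quantum Key Distribution (QKD) can supply a classical encryptor with a stream of independent keys. Jouguet \emph{et al.}~\cite{sequre} operated such a link for six months over 17.7~km, with Gaussian-modulated coherent states and homodyne detection~\cite{gg02}. Their key rates were asymptotic. When thermal regulation was lost, the rate against collective attacks vanished, and keys were computed against individual attacks~\cite{gro03,gc04}. In that model the eavesdropper, Eve, must probe and measure every pulse separately.

Finite-size proofs against unrestricted attacks now exist for Gaussian modulation with heterodyne detection~\cite{lev17,lev26} and for discrete modulation~\cite{kamin}. They do not raise the asymptotic rate. Moreover, no unrestricted proof can exceed the repeaterless (PLOB) bound of $-\log_2(1-T)$ bits per mode at transmission $T$~\cite{plob}. The known individual-attack rates for heterodyne detection~\cite{lg07} and for squeezed states reach this value but do not pass it.

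A physical way to restrict Eve is to limit her quantum memory, as was done for qubit protocols in~\cite{dfrss,bocquet} and for continuous-variable oblivious transfer in~\cite{furrer}. For CVQKD, particular memoryless attacks were studied in~\cite{namiki,lg07}. The closest work is that of Hosseinidehaj, Walk and Ralph~\cite{hwr}, who treat the heterodyne protocol under Gaussian attacks with a lossy memory. They leave open both bounded memories and the other Gaussian protocols, whose optimal attacks were unknown. Timelock protocols~\cite{vyas,mazz} add a computational assumption and use high-dimensional encodings. Lupo and Lloyd~\cite{ll} announced one bit per mode at any loss by data locking. We show below that this rate is not achievable.

We give here a security proof for the homodyne protocols against every attack with bounded quantum storage (Theorem~\ref{th:sec}), and we identify the optimal attack (Theorem~\ref{th:rate}). To our knowledge, this is the first proof that a homodyne link can exceed the PLOB rate per mode against all such attacks. Theorem~\ref{th:conv} limits what other protocols can do. The work is theoretical, and all numbers are evaluations of closed formulas.

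\section{The link}

\subsection{Structure of the model}

Alice and Bob share an authenticated classical channel. They exchange a block of $n$ pulses and then wait before making any announcement about it. The assumptions are the following:
\begin{itemize}
\item The source and the detector are calibrated and trusted, including the local oscillator. The modulation is exactly Gaussian and the detector does not saturate.
\item Eve may apply any joint quantum operation to the block.
\item At some instant of the waiting time, everything she holds consists of an unlimited classical record $z$ and a register $Q$ of $q$ qubits. She is unrestricted afterwards.
\end{itemize}
This is the model of~\cite{dfrss}. It is not comparable with individual attacks: it allows joint operations, but it does not allow Eve to store every pulse until the bases are known.

\subsection{The quantum layer}

We use shot-noise units, $[X,P]=2i$, and write $B_0=X_B$, $B_1=P_B$ for Bob's quadratures. The bases $\theta_i\in\{0,1\}$ are uniform and independent. Bob's rescaled outcome $y_i$ is $B_{\theta_i}$ plus an independent Gaussian noise of variance $N=(1-\eta+v_{el})/\eta>0$. Here $\eta$ is the detector efficiency and $v_{el}$ its electronic noise.

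Fix $V>1$ and $1/V<V_s\le1$. Alice sends a pure Gaussian state with variance $V_s$ in quadrature $\theta_i$ and $1/V_s$ in the other. She displaces these quadratures by centred Gaussian values of variances $V-V_s$ and $V-1/V_s$. There are two versions:
\begin{itemize}
\item \emph{Coherent states} ($V_s=1$). These are the optics of~\cite{sequre}. Bob chooses the bases and announces them after the waiting time.
\item \emph{Squeezed states} ($V_s<1$). The bases are a shared secret string that is never announced, as in~\cite{hwang}. Each successful block regenerates this string. An aborted block consumes it.
\end{itemize}

Let $a_i$ be Alice's displacement in quadrature $\theta_i$, multiplied by $\sqrt{V^2-1}/(V-V_s)$. In the equivalent entanglement-based description, Alice keeps one half of a two-mode squeezed vacuum of variance $V$. Put $A_0=X_A$ and $A_1=-P_A$. She measures $A_{\theta_i}$ with added Gaussian noise of variance $\zeta=(VV_s-1)/(V-V_s)$, which gives $a_i$, and the other quadrature with noise $1/\zeta$. In both versions, the state of $A^nB^nzQ$ before the measurements is independent of the bases.

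\subsection{Classical post-processing}

Two parameters $g$ and $r$, with $0<\tanh r<g<1$, are fixed before the block. They define
\begin{gather*}
\nu=\cosh2r,\qquad \Delta=(1+g^2)\nu-2g\sinh2r,\qquad
\lambda=\frac{\sinh2r}{2\nu\,[2g\nu-(1+g^2)\sinh2r]}>0,\\
w=\frac{\nu}{\nu+N},\qquad \mu=w\lambda,\qquad N'=N+g^2\zeta,\qquad m=\Delta+N',\\
h=\tfrac12\ln 2\pi e(\nu+N),\qquad \Lambda=\mu m+\tfrac12\ln\frac{e(\nu+N)}{N},\qquad \kappa=5\Lambda^2+1 .
\end{gather*}
A step $\delta$, a syndrome length $\ell_{EC}$, a maximal key length $\ell_{\max}$ and an error $\varepsilon$ are also fixed. After the waiting time, the parties proceed as follows.
\begin{enumerate}
\item Bob writes $y_i=\delta(k_i+\phi_i)$ with $k_i$ an integer and $\phi_i\in[0,1)$. He aborts if some $|k_i|$ exceeds a preset bound. Otherwise he discloses $\phi$, a syndrome of $k$, and a two-universal hash of $k$ of $\ell_v=\lceil\log_2(1/\varepsilon)\rceil$ bits.
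\item Alice decodes $k$ and aborts if the hash does not match. From the reconstructed $y$ she computes $D=\frac1n\sum_i(y_i-ga_i)^2$.
\item She announces the key length
\begin{gather}
\ell=\min\Big\{\ell_{\max},\Big\lfloor\frac{H(D)}{\ln2}-\ell_{EC}-\ell_v-q-2\log_2\frac{\ell_{\max}}{\varepsilon}\Big\rfloor\Big\},\label{eq:ell}\\
H(D)=n\,[h-\ln\delta-\mu(D-m)]-2\sqrt{n\kappa\ln(1/\varepsilon)},\nonumber
\end{gather}
and aborts if $\ell<1$.
\item With coherent states, a two-universal hash maps $k$ to $\ell$ bits. With squeezed states, it maps $(\theta,k)$ to $n+\ell$ bits, of which $n$ become the next bases.
\end{enumerate}
No pulse is sacrificed. Estimation after reconciliation comes from~\cite{lev15}, and a single quadratic statistic is also used in~\cite{lev26}.

\section{Security considerations}

A protocol is $\varepsilon$-secure if its output is within trace distance $\varepsilon$ of an ideal one. In the ideal output, the two keys are replaced by one uniform string of the announced length, independent of Eve and of the transcript.

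\begin{theorem}\label{th:sec}
For $n\ge20\ln(1/\varepsilon)$, both versions of the protocol are $3\varepsilon$-secure against every attack with $q$ qubits of storage.
\end{theorem}

The proof rests on an uncertainty relation for one pair of modes. Adesso~\cite{adesso} recently bounded the entanglement of such a pair by an affine function of the variances of
\[
U_0=X_B-gX_A,\qquad U_1=P_B+gP_A .
\]
We need a bound with the same Gaussian optimizers, but on exponential moments of the measurement results, so that it applies to a single finite block. We put
\[
J=\tfrac12+\lambda\Delta,\qquad c=\tfrac12\ln(2\pi\nu)+J .
\]

\subsection{An uncertainty relation}

\begin{lemma}\label{le:prod}
Let $s>0$ and $\sigma=2sJ<1$. For bounded probability densities $f_0,f_1$, the operators $F_\theta=f_\theta(B_\theta)^s e^{-s\lambda U_\theta^2}$ satisfy
\[
\|F_0^{1/2}F_1^{1/2}\|\le e^{-sc'},\qquad c'=c-J\sigma^2/3 .
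\]
\end{lemma}

\begin{proof}
We first reduce to Gaussian densities. This adapts to mixed norms the doubling argument of Lieb~\cite{lieb90} and the central limit method of Beckner~\cite{beckner}. Note that $s<1$.

\emph{Regularization.} Both $(X_B,U_0)$ and $(P_B,U_1)$ are complete commuting pairs. Call their spectral variables $\mathbf x=(x,u)$ and $\mathbf p=(p,v)$. The change of representation has kernel proportional to $e^{i\mathbf x\cdot M\mathbf p}$ with $M$ real. For $\epsilon>0$, let $\cK$ be the operator whose kernel is this one multiplied by
\[
e^{-\epsilon(x^2+p^2)-s\lambda(u^2+v^2)/2}.
\]
For probability densities $f,f'$, set $\cN(f,f')=\|f(x)^{s/2}\,\cK\,f'(p)^{s/2}\|$, and let $\cN_*$ be the supremum of $\cN$.

By H\"older's inequality, $\cN_*$ is the norm of $\cK$ from $L^{2/(1+s)}_p(L^2_v)$ to $L^{2/(1-s)}_x(L^2_u)$. For a given input $\Phi$, the best $f$ is proportional to $\|(\cK\Phi)(x,\cdot)\|_2^{2/(1-s)}$. The input space is reflexive. If $\Phi_j\to\Phi$ weakly, then $\cK\Phi_j\to\cK\Phi$ pointwise under a fixed Gaussian bound, hence in norm. So $\cN_*$ is finite and attained, with an $f$ that has Gaussian decay. The same argument for the adjoint shows that, for fixed $f$, the supremum over $f'$ is attained by a density with Gaussian decay. Finally, $|f^{s/2}-\tilde f^{s/2}|\le|f-\tilde f|^{s/2}$ gives
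\begin{equation}\label{eq:cont}
|\cN(f,f')-\cN(\tilde f,f')|\le\cN_*\|f-\tilde f\|_1^{s/2},
\end{equation}
and likewise in the second argument.

\emph{Doubling.} Take two copies, and pass to the variables $\mathbf x_\pm=(\mathbf x_1\pm\mathbf x_2)/\sqrt2$ and $\mathbf p_\pm=(\mathbf p_1\pm\mathbf p_2)/\sqrt2$. The kernel of $\cK\otimes\cK$ is unchanged. Factor the weights into marginal and conditional densities:
\[
f(x_1)f(x_2)=f_-(x_-)f(x_+|x_-),\qquad f'(p_1)f'(p_2)=f'_+(p_+)f'(p_-|p_+).
\]
The doubled operator is then a product of two factors. The first acts on the $-$ copy and is block diagonal in $\mathbf p_+$. The second acts on the $+$ copy and is block diagonal in $\mathbf x_-$. Therefore
\begin{equation}\label{eq:double}
\cN(f,f')^2\le\sup_{p_+}\cN\big(f_-,f'(\cdot|p_+)\big)\;\sup_{x_-}\cN\big(f(\cdot|x_-),f'_+\big),
\end{equation}
and the same holds with $+$ and $-$ exchanged.

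Call $f$ optimal if $\sup_{f'}\cN(f,f')=\cN_*$. By \eqref{eq:double}, if $f$ is optimal then so are $f_-$ and $f_+$. Start from an optimal $f$ of finite variance, take one difference, and then take sums repeatedly. These densities converge in $L^1$ to a centred Gaussian $\gamma$, by Prokhorov's form of the central limit theorem~\cite{prok}. By \eqref{eq:cont}, $\gamma$ is optimal.

For $f=\gamma$, all the conditional densities equal $\gamma$. So \eqref{eq:double} shows that $\cN(\gamma,f')=\cN_*$ implies $\cN(\gamma,f'_\pm)=\cN_*$. The same iteration makes $f'$ a centred Gaussian. Removing the factors $e^{-\epsilon x^2}$ and $e^{-\epsilon p^2}$ can only increase the norm for this Gaussian pair. For bounded $f_0,f_1$, the regularized operators converge strongly as $\epsilon\to0$. It is thus enough to prove the lemma for centred Gaussians.

\emph{The Gaussian case.} Let $f_\theta(x)=\sqrt{b_\theta/\pi}\,e^{-b_\theta x^2}$ and $b=\sqrt{b_0b_1}$. The commutators between $(\sqrt{b_0}X_B,\sqrt\lambda U_0)$ and $(\sqrt{b_1}P_B,\sqrt\lambda U_1)$ are $2i$ times the entries of
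\[
\begin{pmatrix}b&\sqrt{b_0\lambda}\\ \sqrt{b_1\lambda}&\lambda(1-g^2)\end{pmatrix}.
\]
A singular value decomposition splits the problem into two independent modes, with singular values $j_1,j_2$. For one mode, Mehler's formula gives $\|e^{-uX^2/2}e^{-uP^2/2}\|^2=e^{-\arsinh2u}$. Since $\arsinh$ is subadditive,
\[
-\ln\|F_0^{1/2}F_1^{1/2}\|^2\ge s\ln(\pi/b)+\arsinh\big(2s(j_1+j_2)\big).
\]
The Frobenius norm and the determinant of the matrix give
\begin{align*}
(j_1+j_2)^2&=b^2+\lambda(b_0+b_1)+\lambda^2(1-g^2)^2+2\lambda g^2b\\
&\ge j(b)^2:=b^2+2\lambda(1+g^2)b+\lambda^2(1-g^2)^2 .
\end{align*}
Now $j(b)=\min_{r'}[(b+\lambda(1+g^2))\cosh2r'-2\lambda g\sinh2r']$. By the definition of $\lambda$, the minimum for $b=1/(2\nu)$ is at $r'=r$. At that point $j=J$ and $dj/db=\nu$.

The polynomial $j^2$ has positive coefficients, so $\ln j$ is convex in $\ln b$. Its tangent at $b=1/(2\nu)$ gives $\ln(2\nu b)\le2J\ln(j(b)/J)$. With $u=2sj(b)$ we obtain
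\[
-\ln\|F_0^{1/2}F_1^{1/2}\|^2\ge s\ln(2\pi\nu)+\arsinh u-\sigma\ln(u/\sigma).
\]
The sum of the last two terms is smallest at $u=\sigma/\sqrt{1-\sigma^2}$. There it equals
\[
\sigma-\sum_{l\ge1}\frac{\sigma^{2l+1}}{2l(2l+1)}\ge\sigma-(1-\ln2)\sigma^3\ge\sigma-\frac{\sigma^3}3 .
\]
The total is therefore at least $2sc'$.
\end{proof}

A random choice of basis produces an average of two operators, not a product. The next lemma makes this conversion at second-order cost.

\begin{lemma}\label{le:sum}
Let $L\ge J$ and $0<t\le1/(10L)$. If $0\le f_\theta\le e^{L-c}$ and $\int f_\theta\le1$, then
\[
\tfrac12\sum_{\theta}f_\theta(B_\theta)^t\,e^{-t\lambda U_\theta^2}\le e^{-tc+5t^2L^2}.
\]
\end{lemma}

\begin{proof}
Take $s=\sqrt{2t/L}$ and $\tau=t/s=sL/2$. Then $\tau^2\le1/20$ and $\sigma^2\le8tL<1$. Lemma~\ref{le:prod} extends to $\int f_\theta\le1$ by scaling. So $G_\theta=e^{sc'}F_\theta$ satisfies $G_0^{1/2}G_1G_0^{1/2}\le1$, and also $0\le G_\theta\le e^{2\tau}$.

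The first inequality reads $G_0^{1/2}(1+G_1)G_0^{1/2}\le1+G_0$. This is equivalent to $G_0(1+G_0)^{-1}\le(1+G_1)^{-1}$, that is, to
\begin{equation}\label{eq:tanh}
\frac{1-G_0}{1+G_0}+\frac{1-G_1}{1+G_1}\ge0 .
\end{equation}
We claim that $\psi(y)=e^{-2\tau y}-1+2\tau\tanh y\le8\tau^4$ for all $y\ge-\tau$.
\begin{itemize}
\item On $[-\tau,0]$, Taylor's formula gives $\psi\le(2e^{2\tau^2}+\frac23)\tau^4<3\tau^4$.
\item On $[0,1]$, $\tanh y\le y-y^3/5$, so $\psi\le2\tau^2y^2-\frac25\tau y^3\le\frac{200}{27}\tau^4$.
\item For $y\ge1$, $\cosh y\ge e^{0.4y}\ge e^{\tau y}$, so $\psi$ decreases.
\end{itemize}
Substituting $G=e^{-2y}$ gives $G_\theta^\tau\le1+8\tau^4-2\tau(1-G_\theta)/(1+G_\theta)$. By \eqref{eq:tanh}, $\frac12(G_0^\tau+G_1^\tau)\le1+8\tau^4$. The lemma follows because $8\tau^4=2t^2L^2$ and $t(c-c')=8t^2J^3/(3L)\le\frac83t^2L^2$.
\end{proof}

\subsection{Detector noise}

\begin{lemma}\label{le:round}
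Let $0<\alpha\le1/(10\Lambda)$. For any state of one pair $AB$ that is independent of $\theta$, and any probability densities $f_0,f_1$,
\[
\E\Big[f_\theta(y)^\alpha\,e^{-\alpha\mu[(y-ga)^2-m]}\Big]\le e^{-\alpha h+\alpha^2\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\gamma_N$ be the density of Bob's noise. Put $b=2\alpha<1$ and $x=4\alpha\mu N'$. Condition on $\theta$ and on the noiseless values of $B_\theta$ and $A_\theta$. Then $y-ga$ is $U_\theta$ plus a Gaussian noise of variance $N'$. By the Cauchy--Schwarz inequality, the conditional mean of $f_\theta(y)^\alpha e^{-\alpha\mu(y-ga)^2}$ is at most
\begin{equation}\label{eq:cs}
(f_\theta^{\,b}*\gamma_N)(B_\theta)^{1/2}\,(1+x)^{-1/4}\,e^{-t\lambda U_\theta^2},\qquad t=\frac{\alpha w}{1+x}.
\end{equation}

We use the sharp Young inequality~\cite{beckner}. For $u_1,u_2,u_3\in(0,1)$ with $u_1+u_2=1+u_3$, it states
\[
\|F*G\|_{1/u_3}\le e^{\varphi(u_1)+\varphi(u_2)-\varphi(u_3)}\|F\|_{1/u_1}\|G\|_{1/u_2},
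\]
where $\varphi(u)=\frac12[(1-u)\ln(1-u)-u\ln u]$. Take $u_1=b$, $u_3=bw$ and $u_2=1-b(1-w)$. We have $\|f_\theta^{\,b}\|_{1/b}=1$ and $\ln\|\gamma_N\|_{1/u_2}=\frac12[u_2\ln u_2-(1-u_2)\ln2\pi N]$. Hence
\begin{align*}
2\ln\|f_\theta^{\,b}*\gamma_N\|_{1/(bw)}\le{}&(1-b)\ln(1-b)-(1-bw)\ln(1-bw)\\
&+b\,[w\ln w+(1-w)\ln(1-w)-(1-w)\ln2\pi N].
\end{align*}
The first line is at most $-b(1-w)+b^2$. With $h_0=\frac12\ln2\pi e\nu$, this gives
\[
\|f_\theta^{\,b}*\gamma_N\|_{1/(bw)}\le C_Y:=e^{-b(h-wh_0)+b^2/2}.
\]
So $\tilde f_\theta=(f_\theta^{\,b}*\gamma_N/C_Y)^{1/(bw)}$ has integral at most one.

By Jensen's inequality, $f_\theta^{\,b}*\gamma_N\le(2\pi N)^{-b/2}$. Since $c=h_0+\lambda\Delta$, it follows that $\tilde f_\theta\le e^{L-c}$ with
\[
L=\lambda\Delta+\frac1{2w}\ln\frac{e(\nu+N)}N\ge J,\qquad wL+\mu N'=\Lambda .
\]
In particular $tL\le1/10$. The first factor of \eqref{eq:cs} is
\[
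C_Y^{1/2}\tilde f_\theta^{\,\alpha w}\le C_Y^{1/2}e^{(\alpha w-t)(L-c)}\tilde f_\theta^{\,t}.
\]
Apply Lemma~\ref{le:sum}, and use $\alpha w-t\le\alpha wx$ and $\ln(1+x)\ge x-x^2/2$. The logarithm of the mean of \eqref{eq:cs} is then at most
\[
-\alpha(h+\mu m)+\alpha^2\big[1+2(\mu N')^2+4\mu N'wL+5(wL)^2\big].
\]
The bracket is at most $1+5\Lambda^2=\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sec}}

The passage from one pulse to a block is a martingale argument in the spirit of~\cite{dfrss,zkb}. Measure the pairs $A_iB_i$ in order. The history before pulse $i$ consists of $z$ and $(\theta_j,y_j,a_j)_{j<i}$. Given this history, the pair $A_iB_i$ is in some state independent of $\theta_i$. Let $f_i$ be the density of $y_i$ given the history and $\theta_i$.

Choose $\alpha=\sqrt{\ln(1/\varepsilon)/(n\kappa)}$. The assumption on $n$ gives $\alpha\Lambda\le1/10$. Applying Lemma~\ref{le:round} $n$ times,
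\[
\E\Big[e^{-\alpha\mu n(D-m)}\prod_if_i(y_i)^\alpha\Big]\le e^{n(-\alpha h+\alpha^2\kappa)},
\]
where $D$ is computed from the true $y$. By Markov's inequality, except with probability $\varepsilon$,
\begin{equation}\label{eq:good}
\delta^n\prod_if_i(y_i)\le e^{-H(D)}.
\end{equation}
The probability that Alice accepts a wrong $k$ is also at most $\varepsilon$. These two events contribute at most $2\varepsilon$ to the trace distance.

Let $\Omega_\ell$ be the event that \eqref{eq:good} holds, that decoding is correct, and that the length $\ell\ge1$ is announced. On $\Omega_\ell$, by \eqref{eq:ell}, the left side of \eqref{eq:good} is at most
\[
\pi_\ell=2^{-\ell-\ell_{EC}-\ell_v-q}(\varepsilon/\ell_{\max})^2 .
\]
Given $z$, the law of $(\theta,y,a)$ is $2^{-n}\prod_if_i(y_i)$ times the product of the conditional laws of each $a_i$ given the history, $\theta_i$ and $y_i$. For fixed $(\theta,y)$ the latter product integrates to one, as is seen by integrating $a_n$ first, then $a_{n-1}$, and so on. The joint density of $(\theta,k,\phi)$ and $\Omega_\ell$, given $z$, is therefore at most $2^{-n}\pi_\ell$.

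The unnormalized state of $Q$ attached to $(\theta,k,\phi)$ is thus at most $2^{-n}\pi_\ell$ times the identity. Sum over the elements of any measurement on $Q$, and integrate over $\phi\in[0,1)^n$. On $\Omega_\ell$, Eve guesses $(\theta,k)$ from $(z,\phi,Q)$ with probability at most $2^{q-n}\pi_\ell$. If $\theta$ is public, she guesses $k$ with probability at most $2^q\pi_\ell$. The syndrome and the verification hash multiply these bounds by at most $2^{\ell_{EC}+\ell_v}$.

The leftover hash lemma~\cite{tssr} applies to subnormalized states. It states that hashing to $l$ bits, with guessing probability $P$, leaves a distance at most $\frac12\sqrt{2^lP}$ from the ideal state. In both versions this is at most $\varepsilon/(2\ell_{\max})$. Summing over $\ell$ adds $\varepsilon/2$, which completes the proof. \qed

\subsection{Lossy memories}

Let $G(x)=(x+1)\log_2(x+1)-x\log_2x$.

\begin{lemma}\label{le:loss}
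Send any state through a pure loss of transmission $T$ on each mode, and heterodyne the lost light. After a displacement that depends only on the results, and on average over them, the transmitted modes are independent thermal states with $\bar n=T/(1-T)$ photons.
\end{lemma}

\begin{proof}
Write the output and the lost mode as $\hat b=\sqrt T\hat a+\sqrt{1-T}\hat v$ and $\hat e=\sqrt{1-T}\hat a-\sqrt T\hat v$. Heterodyning measures $\hat z=\hat e+\hat v'^\dagger$, where $\hat v$ and $\hat v'$ are in the vacuum. Then $\hat b-\sqrt{\bar n}\,\hat z=\sqrt{1+\bar n}\,\hat v-\sqrt{\bar n}\,\hat v'^\dagger$. This is a thermal mode, whatever the input.
\end{proof}

Suppose that Eve stores $M$ modes, each subject to a loss of transmission $T_m$. Giving her the heterodyne record of this loss can only help her. By Lemma~\ref{le:loss}, the displaced modes hold more than $n_c$ photons with probability at most $\varepsilon^2$, for some $n_c=MT_m/(1-T_m)+O(\sqrt M)$.

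By the gentle measurement lemma, enforcing this cutoff moves the real and the ideal outputs by at most $3\varepsilon/2$ each. The protocol is therefore $6\varepsilon$-secure with
\[
q=\Big\lceil\log_2\binom{M+n_c}{M}\Big\rceil= M\,G\Big(\frac{T_m}{1-T_m}\Big)+O(\sqrt M).
\]
This covers lossy memories of the kind considered in~\cite{hwr}, without assuming a Gaussian attack.

\section{Performance of the quantum layer}

\subsection{Excess noise}

Consider a Gaussian channel with transmission $T$ and excess noise $\xi$. The covariance of $(A_\theta,B_\theta)$ is
\[
\Gamma=\begin{pmatrix}V&C\\C&V_B\end{pmatrix},\qquad C=\sqrt{T(V^2-1)},\qquad V_B=1+T(V-1+\xi).
\]
Put $d=\det\Gamma$, $\Sigma=V+V_B$ and $\rho=\sqrt{\Sigma^2-4C^2}$. The mutual information between Alice and Bob is
\[
I_{AB}=\tfrac12\log_2\frac{V_B+N}{1-T+T\xi+TV_s+N}.
\]
The reconciliation efficiency $\beta$ is defined by $\ell_{EC}/n=\frac12\log_2[2\pi e(V_B+N)/\delta^2]-\beta I_{AB}$. By the Slepian--Wolf theorem, $\beta$ can approach one for small $\delta$ and large $n$.

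\begin{theorem}\label{th:rate}
Let $0<\xi<2$ and $V_B<V$. The parameters $g,r$ can be chosen so that $\E D=m$ and
\begin{equation}\label{eq:nu}
\nu=\frac{\Sigma(1+d)-2C\sqrt{(1+d)^2-\rho^2}}{\rho^2}\ \ge\ \frac Vd .
\end{equation}
For fixed $\varepsilon$ and $\ell_{\max}$ a large multiple of $n$, a correctly decoded block then yields $nR-q-O(\sqrt n)$ bits, where
\begin{equation}\label{eq:R}
R=\beta I_{AB}-\tfrac12\log_2\frac{V_B+N}{\nu+N}.
\end{equation}
An attack without quantum memory reproduces the channel and gives Eve exactly the information subtracted in \eqref{eq:R}.
\end{theorem}

\begin{proof}
We use the known decomposition of a Gaussian state into displaced two-mode squeezed vacua~\cite{wolf,adesso}. Let $\Gamma_r$ have diagonal entries $\cosh2r$ and off-diagonal entries $\sinh2r$. With $\tanh2r_0=2C/\Sigma$,
\[
\det(\Gamma-\Gamma_r)=1+d-\rho\cosh(2r_0-2r).
\]
This increases on $(0,r_0)$. At $r=0$ it equals $T(V-1)(\xi-2)<0$. At $r_0$ it is positive, because $(1+d)^2-\rho^2=(V^2-1)T\xi(2-2T+T\xi)$. Take $r$ to be its root, which gives the expression in \eqref{eq:nu}.

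Since $d\ge1$, we have $\rho\ge2$, hence $2\nu<2\Sigma/\rho\le\Sigma$. So $\Gamma-\Gamma_r$ has rank one and positive trace. Using $V_B<V$,
\[
\Gamma-\Gamma_r=(V-\nu)\begin{pmatrix}1&g\\g&g^2\end{pmatrix}\ge0\qquad\text{with } g^2<1 .
\]
The derivative of the determinant at the root is $2(V-\nu)[2g\nu-(1+g^2)\sinh2r]$. It is positive, which means $\tanh r<g$.

The vector $(-g,1)$ annihilates $\Gamma-\Gamma_r$. Hence $\langle U_\theta^2\rangle=\Delta$, $\E D=m$, and $D-m=O(n^{-1/2})$ in probability. Substitution in \eqref{eq:ell} gives \eqref{eq:R}. Comparing the conditional variances of $B$ given $A$ in $\Gamma\ge\Gamma_r$ gives $d/V\ge1/\nu$.

Finally, the state of $AB$ is a Gaussian mixture of displaced copies of the pure state $\Gamma_r$. Eve holds its purification, so she can learn the displacement by measuring each pulse at once. Given her result and $\theta$, the outcome $y$ is Gaussian with variance $\nu+N$.
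\end{proof}

Under this attack and for known bases, Alice's and Eve's data are Gaussian observations of $y$, so one is a degraded version of the other. For $\beta=1$, the positive part of \eqref{eq:R} is therefore the secret-key capacity of these data with one-way messages from Bob~\cite{ac}.

The individual-attack rate~\cite{gro03,lod07} is \eqref{eq:R} with $V/d$ in place of $\nu$. By \eqref{eq:nu}, our rate is never smaller. Theorem~\ref{th:sec} needs no stationarity of the channel, and a drift of the noise simply changes $D$ and hence $\ell$.

\subsection{Secret key rate}

Table~\ref{tab:rate} evaluates the rates at the 5.6~dB loss and the 90\% reconciliation efficiency of~\cite{sequre}. The other parameters are illustrative.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
$\xi$ & Collective~\cite{lod07} & Individual~\cite{lod07} & Bounded storage, Eq.~\eqref{eq:R}\\
\hline
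0.01 & 0.047 & 0.060 & 0.118\\
0.05 & 0.018 & 0.049 & 0.081\\
0.10 & none & 0.035 & 0.053\\
\hline
\end{tabular}
\caption{Asymptotic rates in bits per pulse with coherent states, for $T=0.275$, $\beta=0.9$, $V=10$, $\eta=0.6$, $v_{el}=0.02$ and $q=o(n)$.}
\label{tab:rate}
\end{table}

In the last row, $\nu\approx1.333$, $g\approx0.500$, $\Lambda\approx2.66$ and $\kappa\approx36.4$. For $n=10^8$, $\varepsilon=10^{-10}$, $q=10^5$ and $D=m$, Eq.~\eqref{eq:ell} gives $0.044$ bit per pulse. This finite-size rate is above the asymptotic individual-attack rate.

For an ideal link, let $\xi\to0$, $N\to0$, $V\to\infty$ and $\beta\to1$. Then $\nu\to(1+T)/(1-T)$ and
\begin{equation}\label{eq:ideal}
R\to\tfrac12\log_2\frac{1+T}{(1-T)(1-T+TV_s)}=\frac{3-V_s}{2}\,T\log_2e+O(T^2).
\end{equation}
With coherent states this is $\frac12\log_2\frac{1+T}{1-T}$. At high loss it is twice the individual-attack value $-\frac12\log_2(1-T)$.

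With squeezed states, \eqref{eq:ideal} is the net rate after the bases are regenerated. It exceeds the PLOB bound exactly when $V_s<1-T$, which at the SEQURE loss requires about 1.4~dB of squeezing. The ratio tends to $3/2$ for high loss and strong squeezing. The inequality is strict, so it survives small imperfections and holds for large finite blocks with $q/n$ small.

\subsection{Limits for other protocols}

\begin{theorem}\label{th:conv}
Let Eve heterodyne the light lost in a pure-loss channel, and put $\bar n=T/(1-T)$. Allow two-way public discussion and an initial secret, whose entropy is deducted from the key. The key rate per mode is at most:
\begin{itemize}
\item[(a)] $G(\bar n)$ for any protocol;
\item[(b)] $\bar n\log_2e$ if Alice sends coherent states and Bob performs any joint measurement before the discussion;
\item[(c)] $\frac12\log_2(1+2\bar n)$ if, in addition, Bob homodynes each mode in a basis chosen beforehand.
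\end{itemize}
\end{theorem}

\begin{proof}
Let $S$ be the initial secret, $Z$ Eve's record and $F$ the transcript. By Fano's inequality and the continuity of entropy, keys $K_A,K_B$ with vanishing error have length at most $H(S)+I(K_A;K_B|ZSF)+o(n)$.

(a) Purify all local operations within the two laboratories. Given $(Z,S,F)$, their joint state is pure. Its average entanglement entropy starts at zero and does not increase under local operations and public messages. A channel use adds one mode to Bob's laboratory. By subadditivity, concavity and Lemma~\ref{le:loss}, it adds at most $G(\bar n)$ to the average. By the Holevo bound, $I(K_A;K_B|ZSF)\le nG(\bar n)$.

(b) Let $X$ and $Y$ be the records of Alice and Bob, with $Y$ discrete. Then $I(K_A;K_B|ZSF)\le I(X;Y|ZS)$~\cite{maurer,ac}. Fix $S$, and let $u\in\mathbb C^n$ be Alice's amplitudes. After rescaling, $Z=u+\omega$. The noise $\omega$ is circular Gaussian, independent of $(X,Y)$, with $\E|\omega|^2=n/(1-T)$. If $M_y$ are Bob's measurement operators, his outcome has probability
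\[
p(y|u)=e^{-T|u|^2}\big\|M_y^{1/2}e^{\sqrt T\,u\cdot\hat b^\dagger}|0\rangle\big\|^2 .
\]
The vector inside the norm is an entire function of $u$, so the logarithm of its norm is subharmonic on complex lines. Averaging over the phase of $\omega$ gives
\[
\E_\omega\ln p(y|u+\omega)\ge\ln p(y|u)-T\,\E|\omega|^2=\ln p(y|u)-n\bar n .
\]
Take $p(y|u+\omega)$ as a trial law for $Y$ given $Z$. Then $I(X;Y|ZS)\le n\bar n$ nats.

(c) Give the bases to Eve after her measurement. Each ideal homodyne outcome has variance $1$ given $X$ and $Z$. It differs from a linear function of $Z$ by a variable of variance $1+2\bar n$. Hence $I(X;Y|ZS)\le\frac n2\log_2(1+2\bar n)$.
\end{proof}

Bound (c) equals \eqref{eq:ideal} for $V_s=1$. So no other modulation and no two-way processing can improve the ideal rate of coherent states with homodyne detection. By (b), no other receiver of this kind improves it to first order in $T$, and the squeezed version outperforms all such coherent-state protocols at high loss. For $T<1/2$, (b) also improves the bound of $\log_2e$ bits in~\cite{guha}.

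The quantity in (a) is the entanglement cost of the channel~\cite{wilde}, and equals $-\log_2(1-T)+\bar n\log_2(1/T)$. The reverse-reconciliation rate $1-\log_2(1-T)$ announced in~\cite{ll} is larger for every $T<1/2$, so it cannot be achieved. The direct-reconciliation rate of~\cite{ll} is compatible with our bounds.

\section{Performance of the encryption layer}

The SEQURE encryptors used one 128-bit key every ten seconds. In the finite-size example above, one block corresponds to 200~s of light at 500~kHz. It yields about $4.4\times10^6$ bits, which is enough for nearly four days of renewals. About 50 blocks would cover six months, before the cost of authentication is deducted. By composability, their total key-distribution error is about $1.5\times10^{-8}$. The confidentiality of the traffic still depends on the cipher.

\section{Conclusion and perspectives}

A waiting time and a change of post-processing give the SEQURE optics a composable finite-size key against all coherent attacks with bounded quantum storage. This key remains available at noise levels where the collective-attack rate is zero, and its asymptotic rate is optimal for reverse reconciliation. Squeezed states take the same receiver above the repeaterless bound. The storage assumption concerns only the waiting time, so better memories built later do not affect keys already produced.

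These results do not apply to an eavesdropper with a large and long-lived quantum memory. They also leave out detector saturation and attacks on the local oscillator. Finally, the capacity over all protocols remains open. At high loss we have placed it between $\frac32T\log_2e$ and $T\log_2(e/T)$, to leading order.

\end{document}
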